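\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathrm{e}}
\newcommand{\de}{\partial}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\glue}{\underset{\Sigma}{\ast}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
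\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Ass}[Thm]{Assumption}

\begin{document}
\title[The quantum BV-BFV axioms for $BF$-like theories]{A short proof of the quantum BV-BFV axioms for $BF$-like theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cattaneo, Mnev and Reshetikhin on perturbative $BF$-like theories on manifolds with boundary. The master equation, the nilpotency of the boundary operator and gauge independence all follow from one Ward identity. The gluing formula follows from a substitution in a Gaussian exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to simplify the proof of the main theorem of Cattaneo, Mnev and Reshetikhin \cite{CMR}. The theorem states that the Feynman expansion of a $BF$-like theory on a manifold with boundary is a cocycle, that its class does not depend on the gauge fixing, and that it is compatible with gluing. We keep the state and the boundary operator of \cite{CMR}, but rely on none of the lemmas proved there.

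\begin{Rem}
Space-time manifolds are compact and oriented, and $h=\hbar/\ii$. Signs follow the Koszul rule, and $[\ ,\ ]$ is the graded commutator. Scalars are extended by graded parameters whenever this is needed to give a field or a coupling total degree zero.
\end{Rem}

\subsection{The state and the boundary operator}
The state $\psi_M$ is a sum of integrals over compactified configuration spaces. The operator $\Omega$ collects the faces on which points collapse to $\de M$. It involves higher functional derivatives, which are defined in \cite[\S4.1]{CMR} by means of composite fields, a special product of functionals and an algebra of operators.

The master equation is then obtained from Stokes' theorem. The identity $\Omega^2=0$ takes a second Stokes argument, on local configuration spaces, and gauge independence takes a third. These arguments are sketched in \cite[\S4.2]{CMR} and extended to split AKSZ models in \cite{CMW}. The one-dimensional case is treated by other methods in \cite{WY}.

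\subsection{Composite fields as couplings}
We read the composite fields as the coupling constants of an arbitrary boundary interaction. Then $\Omega$ is an operator of \emph{first} order, and no special product is needed. We also let the fields have an arbitrary background value. The expansion then detects first-order operators: one that annihilates it is zero. Hence $\Omega^2=0$ is a formal consequence of the master equation. Gauge independence is the same equation over a parameter interval.

These ideas have precedents. The anomaly is described as a nilpotent vector field on couplings, also for defects and boundaries, by Gaiotto, Kulp and Wu \cite{GKW}. Deducing a consistency condition from a Ward identity by injectivity is an argument of Hollands \cite{Hol}; see \cite{Frob} for its $L_\infty$ form. Rejzner and Schiavina \cite{RS} apply anomalous Ward identities to the BV-BFV formalism in Lorentzian theories with smoothened boundary. Working with all backgrounds is standard in Costello's approach \cite{Cos}, and working over an interval is standard in Chern--Simons theory \cite{BC,CM}. Our contribution is to bring these ideas to bear on the integrals of \cite{CMR}.

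\subsection{Gluing as a substitution}
In \cite[\S3.6 and Appendix D]{CMR}, gluing rests on an explicit decomposition of cohomology and on four formulae for the glued propagator, checked case by case. We write the free theory with sources as one exponential, on which the pairing of states acts by a substitution. The result is a homological perturbation formula that stops at first order. Homological perturbation theory is used for gluing in the cellular model \cite{CMRcell}; here it is applied directly to currents.

\subsection{Main results}
The objects in the following statement are defined in Sections~\ref{s:free} and~\ref{s:int}. It is the theorem of \cite[\S1.5]{CMR}.

\begin{Thm*}
For a $BF$-like theory satisfying Assumption~\ref{a:main}, the following hold.
\begin{enumerate}
\item $\Omega^2=0$.
\item $(\hbar^2\Delta+\Omega)\psi_M=0$.
\item A change of gauge replaces $\psi_M$ by $\psi_M+(\hbar^2\Delta+\Omega)\phi$. If it also changes the propagator at the boundary, this holds after an automorphism of the space of states that carries the old $\Omega$ to the new one.
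\item If $M=M_1\cup_\Sigma M_2$, then gauge fixings on $M_1$ and $M_2$ glue to one on $M$, for which
\[
\psi_M=P_*\bigl(\psi_{M_1}\glue\psi_{M_2}\bigr).
\]
\end{enumerate}
\end{Thm*}

Assumption~\ref{a:main} spells out the two standing hypotheses of \cite[\S4.2]{CMR}, on short loops and on collapses in the bulk. Lemma~\ref{l:hidden} verifies the latter for $BF$ theories, two-dimensional Yang--Mills theory, the nonlinear Poisson sigma model and quantum mechanics. The automorphism in (3) is the change of data allowed in \cite[\S2.3]{CMR}.

\subsection{Summary}
Section~\ref{s:free} sets up the free theory and glues it. Section~\ref{s:int} proves the Ward identity and deduces the Theorem. Appendix~\ref{s:hidden} treats collapses in the bulk, and Appendix~\ref{s:conv} proves that the glued integrals converge.

\subsection{Final comments}
Part (4) has the same meaning as in \cite[\S4.1]{CMR}: its left side is computed with the glued propagator, which is not smooth along $\Sigma$. Parts (1)--(3) concern smooth propagators, as do the proofs there. We do not compare the glued state with one computed from a smooth propagator on $M$.

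We quote four results: the compactification of configuration spaces, the multiplicativity of torsion, Kontsevich's vanishing lemma in the plane, and a finiteness property of semialgebraic maps. Each is stated where it is used.

\section{Abelian $BF$ theory}\label{s:free}

Let $M$ have dimension $d$ and boundary $\de_1M\sqcup\de_2M$, and let $V$ be a finite-dimensional graded vector space. The fields are $A\in\Omega^\bullet(M)\otimes V[1]$ and $B\in\Omega^\bullet(M)\otimes V^*[d-2]$. The free action is $B(\dd A)$, where $B(\alpha)=\int_M\langle B,\alpha\rangle$. We denote by $\Omega^\bullet(M,\de_aM)$ the forms whose pullback to $\de_aM$ vanishes. Linear operators act as the identity on $V$, which we usually omit.

\subsection{Configuration spaces}\label{ss:conf}
Let $C_{n,m}$ be the compactified space of configurations of $n$ points in the interior and $m$ points on $\de M$. We use the following facts \cite{AS}, \cite[\S5]{Kdq}, \cite[\S3]{CILW}.

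The space $C_{n,m}$ is a compact oriented manifold with corners, and the maps that forget points are smooth. On each face of codimension one a single cluster collapses: either $k\ge2$ bulk points collapse in the bulk, or $k$ bulk and $l$ boundary points, with $2k+l\ge2$, collapse to a point of $\de M$.

Let $F_k\subset C_{k,0}$ and $F_{k,l}\subset C_{k,l}$ be the faces on which all points collapse in these two ways. They are bundles over $M$ and $\de M$. Their fibres are the compactified configuration spaces of the tangent space and of the tangent half-space, modulo translations and dilations. In particular $F_2$ is the sphere bundle $STM$. Up to a null set, any face is the oriented product of $F_k$ or $F_{k,l}$ with the configuration space of the other points.

For $d=1$ we let boundary points coincide, that is, $C_{n,m}=C_{n,0}\times(\de M)^m$.

\subsection{Residual fields and the propagator}

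\begin{Def}\label{d:gf}
A \textsf{gauge fixing} consists of closed forms $\chi_i\in\Omega^\bullet(M,\de_1M)$ and $\chi^i\in\Omega^\bullet(M,\de_2M)$ representing dual bases in cohomology, a form $\rho\in\Omega^{d-1}(M)$, and a \textsf{propagator} $\eta\in\Omega^{d-1}(C_{2,0})$ such that:
\begin{enumerate}[(P1)]
\item $\eta(x,y)$ vanishes on the faces $x\in\de_1M$ and $y\in\de_2M$;
\item $\dd\eta=(-1)^{d-1}\sum_i(-1)^{d\deg\chi_i}\chi_i(x)\chi^i(y)$;
\item $\eta$ has integral $1$ on the fibres of $STM$.
\end{enumerate}
\end{Def}

The form $\rho$ will be the weight of a short loop. Put $\theta=\eta|_{STM}-\rho$. By (P2), $\dd\theta$ is pulled back from $M$.

Let $H=H^\bullet(M,\de_1M)$, and define $\iota[\chi_i]=\chi_i$ and $p\alpha=\sum_i[\chi_i]\int_M\chi^i\alpha$. The space of \textsf{residual fields} is $\calV_M=T^*[-1](H\otimes V[1])$, with coordinates $(z,z^+)$ and canonical BV Laplacian $\Delta$. A residual field determines the fields $\sfa=\iota z$ and $\sfb=z^+\circ p$.

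\begin{Rem}[Change of data]\label{r:family}
A \textsf{change of gauge} is a set of forms as in Definition~\ref{d:gf} on $[0,1]\times M$ and $[0,1]\times C_{2,0}$, with $\dd$ the total differential. Write them as $\chi_i+\dd t\,\sigma_i$, $\chi^i+\dd t\,\sigma^i$ and $\eta+\dd t\,\lambda$. The conditions then become the equations $\dot\chi=\dd\sigma$ and $\dot\eta=\dd\lambda+\cdots$ of \cite[\S3.3.2]{CMR}.
\end{Rem}

\subsection{Sources}
For $a=1,2$, let $\calC_a(M)$ be the space of expressions $\alpha+\delta f$, with $\alpha\in\Omega^\bullet(M)$ and $f\in\Omega^\bullet(\de_aM)$. We regard $\delta f$ as a current supported on $\de_aM$. The differential is
\begin{equation}\label{e:cone}
\dd(\alpha+\delta f)=\dd_M\alpha+\delta(\alpha|_{\de_aM}-\dd_M f),
\end{equation}
where $\dd_M$ is the usual de Rham differential. The inclusion $\Omega^\bullet(M,\de_aM)\subset\calC_a(M)$ is a quasi-isomorphism.

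Integration gives a pairing $s(\alpha)$ of $s\in\calC_2(M)$ with $\alpha\in\calC_1(M)$, compatible with the differentials. So $\calC_1(M)$ is a subcomplex of the dual $\calD(M)$ of $\calC_2(M)$. Testing against $\delta\Omega^\bullet(\de_2M)$ extends the restriction of forms to a chain map $r$ from $\calD(M)$ to currents on $\de_2M$.

Define $K\colon\calC_1(M)\to\calD(M)$ by $s(K\alpha)=\pm\int s(x)\eta(x,y)\alpha(y)$. The integral is over $C_{2,0}$, or over the relevant stratum if $s$ or $\alpha$ lives on the boundary. The sign is the one for which $STM$ contributes $+s(\alpha)$ to $s([\dd,K]\alpha)$; then (P2) says that $\dd\eta$ is the kernel of $-\iota p$. The current $rK\alpha$ is smooth, because $C_{1,1}\to\de M$ is a fibre bundle.

\begin{Lem}\label{l:green}
On $\calC_1(M)$ we have $[\dd,K]=1-\iota p$.
\end{Lem}
\begin{proof}
Put $R(s,\alpha)=s\bigl((1-\iota p-[\dd,K])\alpha\bigr)$, so that $R(\dd s,\alpha)=\pm R(s,\dd\alpha)$. If $s$ and $\alpha$ are forms, then $R(s,\alpha)=0$ is Stokes' theorem on $C_{2,0}$. Indeed, the faces $x\in\de_2M$ and $y\in\de_1M$ give the $\delta$-terms of $\dd s$ and $\dd\alpha$, and those in (P1) give zero. The face $F_{2,0}$ gives zero because its fibres have dimension $d>\deg\eta$.

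Stokes' theorem away from the diagonal likewise gives $R=0$ on any pair with disjoint supports. By a partition of unity and by symmetry, it remains to treat $R(s,\delta f)$ for a form $s$ vanishing near $\de_2M$. Then $\dd s$ is a form. If $\alpha$ is a form extending $f$, we get $R(s,\delta f)=R(s,\dd\alpha)=\pm R(\dd s,\alpha)=0$.
\end{proof}

The Gaussian expectation is defined by
\begin{equation}\label{e:gauss}
\bigl\langle \EE^{(s(A)+B(\alpha))/h}\bigr\rangle=\EE^{F(s,\alpha)/h},\qquad
F(s,\alpha)=s(\iota z)+z^+(p\alpha)-s(K\alpha).
\end{equation}
We also allow sources concentrated at finitely many points, reading $\eta(x,x)$ as $\rho(x)$. Differentiating in such sources gives Wick's rule. The means are $\sfa$ and $\sfb$, and the only covariance is $hG(x,y)$, between $A(x)$ and $B(y)$, where $G$ is $\eta\otimes\mathrm{id}_V$ with the sign given by \eqref{e:gauss}. We fix the overall sign of $\Delta$ so that (P2) reads
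\begin{equation}\label{e:twopoint}
\dd G(x,y)+\Delta\bigl(\sfa(x)\sfb(y)\bigr)=0.
\end{equation}

The boundary fields $\bA$ on $\de_1M$ and $\bB$ on $\de_2M$ enter as the sources $\alpha=-\delta\bA$ and $s=\bB\circ r$. The free state is then $T_M\EE^{F/h}$, where $T_M$ is a constant half-density on $\calV_M$, defined up to sign. It is a product over a basis of $V$. A component of $A$ in $\Omega^\bullet(M)[k]$ contributes the Reidemeister torsion of $(M,\de_1M)$ to the power $(-1)^{k-1}$, times $\prod_j\xi_j^{\dim H^j}$. The constants $\xi_j$ are chosen so that\footnote{For odd $k$ the constants of \cite[\S3.3.1]{CMR} satisfy this condition. For even $k$ their inverses do.}
\begin{equation}\label{e:xi}
\xi_j\xi_{j+1}=(2\pi\hbar)^{-1}\ \text{ if $k-j$ is even},\qquad
\xi_j\xi_{j+1}=h\ \text{ if $k-j$ is odd}.
\end{equation}

\subsection{Gluing}\label{ss:glue}
Let $M=M_1\cup_\Sigma M_2$, where $\Sigma$ is a union of components of $\de_1M_1$ and, with the opposite orientation, of $\de_2M_2$. The other boundary components keep their labels. Gauge fixings on the two pieces form a gauge fixing on $N=M_1\sqcup M_2$. In this subsection $\iota$, $p$, $K$, $F$ and $H=H_1\oplus H_2$ refer to $N$, and $\bA,\bB$ are the boundary fields on $\Sigma$.

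Let $\mu=-\delta r$, where $r$ restricts from $M_2$ to $\Sigma$ and $\delta$ places the result on $\Sigma\subset M_1$. Then $[\dd,\mu]=0$, and both $\mu$ and $\mu K$ preserve $\calC_1(N)$. Since $\mu$ goes from $M_2$ to $M_1$, while $\dd,\iota,p,K$ preserve the pieces, \emph{any product containing $\mu$ twice is zero}.

By \eqref{e:cone}, restriction is a chain map $\calC_1(M)\to(\calC_1(N),\dd+\mu)$: the operator $\mu$ removes the term $\delta(\alpha|_\Sigma)$ created by the cut. This map is the Mayer--Vietoris quasi-isomorphism. Transposing the same statement for $\calC_2$, we see that extension by zero is a chain map $(\calD(N),\dd+\mu)\to\calD(M)$. We compose with these two maps tacitly. Put
\[
\tilde\iota=\iota-K\mu\iota,\qquad \tilde p=p-p\mu K,\qquad \tilde K=K-K\mu K,\qquad D=p\mu\iota\colon H_2\to H_1 .
\]

Choose graded complements $H_2=H_2'\oplus E$ and $H_1=H_1'\oplus DE$, where $H_2'=\ker(D|_{H_2})$. Let $\iota'$ and $p'$ be the inclusion of, and the projection to, $\check H=H_1'\oplus H_2'$. Let $K'$ be the inverse of $D\colon E\to DE$, extended by zero. Then $[D,K']=1-\iota'p'$. The \textsf{glued data} are
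\[
\check\iota=\tilde\iota\iota',\qquad \check p=p'\tilde p,\qquad \check K=\tilde K+\tilde\iota K'\tilde p .
\]

The pairing of states is $f_1\glue f_2=f_1(h\,\delta/\delta\bB)\,f_2|_{\bB=0}$. It is the perturbative integral of $\EE^{-\bB(\bA)/h}f_1(\bA)f_2(\bB)$, computed by multiplying Taylor kernels of the same order $k$ and integrating over $\Sigma^k$. For a smooth form $f$ and a linear functional $\ell$ with smooth kernel,
\begin{equation}\label{e:subst}
\EE^{\ell(\bA)/h}\glue\EE^{\bB(f)/h}=\EE^{\ell(f)/h}.
\end{equation}
The pushforward $P_*$ along $P(z,z^+)=(p'z,z^+\iota')$ is the Gaussian integral over the Lagrangian in the fibres given by
\[
z=\iota'\check z+c,\quad c\in E,\qquad z^+=\check z^+p'+c^+,\quad c^+\in(DE)^*.
\]

\begin{Prop}[Gluing]\label{p:glue}
\begin{enumerate}[(i)]
\item The glued data form a gauge fixing on $M$ that is smooth away from $\Sigma$. Across $\Sigma$, condition \textup{(P2)} holds in the sense of currents: $[\dd,\check K]=1-\check\iota\check p$.
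\item Let $\check F$ be the exponent \eqref{e:gauss} for the glued data, and let $s,\alpha$ be point sources away from $\Sigma$. Then the pairing followed by $P_*$ takes $T_{M_1}T_{M_2}\EE^{F(s+\bB\circ r,\,\alpha-\delta\bA)/h}$ to $T_M\EE^{\check F(s,\alpha)/h}$.
\end{enumerate}
\end{Prop}
\begin{proof}
(i) By Lemma~\ref{l:green} and the Leibniz rule, $[\dd,K\mu K]=(1-\iota p)\mu K+K\mu(1-\iota p)$. Hence
\[
[\dd+\mu,\tilde K]=1-\iota p+\iota p\mu K+K\mu\iota p=1-\tilde\iota\tilde p .
\]
The same lemma gives $(\dd+\mu)\tilde\iota=\iota p\mu\iota=\tilde\iota D$ and $\tilde p(\dd+\mu)=p\mu\iota p=D\tilde p$. So $\check\iota$ and $\check p$ are chain maps, and
\[
[\dd+\mu,\check K]=1-\tilde\iota\tilde p+\tilde\iota[D,K']\tilde p=1-\check\iota\check p .
\]
The chain map $\tilde p$ is triangular, with quasi-isomorphisms on the diagonal. It is therefore a quasi-isomorphism, and it identifies the long exact sequence relating $H_1$, $H^\bullet(M,\de_1M)$ and $H_2$ with that of $H_1\to(H,D)\to H_2$. Thus $\check p$ identifies $H^\bullet(M,\de_1M)$ with $\check H$. By the last display $\check\iota$ induces the inverse, so the kernels of $\check\iota$ and $\check p$ represent dual bases.

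The kernels of $\check\iota$, $\check p$ and $\check K-K$ are built from the $\chi$'s and from $\eta_1(x,w)$ and $\eta_2(w,y)$, with $w$ integrated over $\Sigma$. They are smooth for $x,y\notin\Sigma$ and inherit the boundary conditions. This gives (P1) and (P3). We define $\check\rho$ by adding to $\rho$ the diagonal value of the kernel of $\check K-K$.

(ii) The exponent contains $\bB$ only through the term $\bB\bigl(r(\iota z-K\alpha)\bigr)$. By \eqref{e:subst}, the pairing deletes this term and replaces $-\delta\bA$ by $\mu(\iota z-K\alpha)$. The exponent becomes
\[
s(\tilde\iota z-\tilde K\alpha)+z^+(\tilde p\alpha+Dz).
\]
On the Lagrangian this equals
\[
s(\check\iota\check z+\tilde\iota c-\tilde K\alpha)+\check z^+(\check p\alpha)+c^+(\tilde p\alpha+Dc).
\]
Integration over $c^+$ and $c$ sets $c=-K'\tilde p\alpha$, which leaves $\check F(s,\alpha)$.

For the prefactor, take bases adapted to the splittings, the basis of $DE$ being the image of that of $E$. The Gaussian integral gives $2\pi\hbar$ for each even coordinate of $c$ and $\pm h^{-1}$ for each odd one. By \eqref{e:xi}, these cancel the $\xi$'s of $E\oplus DE$. Milnor's theorem \cite[Theorem 3.2]{Mil} says that, in a short exact sequence of based complexes, the torsion of the middle term is the product of the other two torsions and the torsion of the long exact sequence. The last factor is $\pm1$ here, since that sequence sends basis vectors to basis vectors (up to sign) or to zero. So the prefactor is $T_M$.
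\end{proof}

\section{$BF$-like theories}\label{s:int}

Let $\calO$ be the algebra of polynomials in the components $A^i,B_i$. A \textsf{$BF$-like theory} is given by an interaction $\calU\in\epsilon\,(\Omega^\bullet(M)\otimes\calO)[[\epsilon]]$ of total degree $d$ satisfying the classical master equation
\begin{equation}\label{e:cme}
\dd_M\calU=0,\qquad \sum_i\pm\frac{\de\calU}{\de A^i}\frac{\de\calU}{\de B_i}=0 .
\end{equation}
The parameter $\epsilon$ is for bookkeeping. A power series in the fields is brought to this form by passing to $\epsilon\,\calU(\epsilon A,\epsilon B)$.

\begin{Exa}
Let $v$ be a volume form. Quantum mechanics has $d=1$ and $\calU=vf(A,B)$. The $BF$ theory of a Lie algebra has $\calU=\frac12\langle B,[A,A]\rangle$. For $d=2$, adding $vf(B)$ with $f$ invariant gives Yang--Mills theory. The Poisson sigma model has $d=2$ and $\calU=\frac12\pi^{ij}(A)B_iB_j$, with $\pi$ Taylor expanded at a point.
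\end{Exa}

\begin{Ass}\label{a:main}
\begin{enumerate}
\item[(U)] Either $\calU$ is unimodular, $\sum_i\pm\de^2\calU/\de A^i\de B_i=0$, or $\dd\theta=0$.
\item[(H)] For $k\ge2$, contract $k$ copies of $\calU$ with each other in all ways, using $\theta$ as the propagator and no short loops, and integrate along the fibres of $F_k\to M$. The result is zero.
\end{enumerate}
For a change of gauge, both are required over $[0,1]\times M$.
\end{Ass}

In quantum mechanics one takes $\rho$ such that $\theta$ is constant on each side of the diagonal. This is a choice of ordering, and it ensures (U).

\subsection{The full state}
Let $\calJ$ be the space of boundary interactions
\[
J=\int_{\de M}j=\sum_{|I|\ge1}\Bigl(\int_{\de_1M}j^IB_I+\int_{\de_2M}j_IA^I\Bigr).
\]
Here the sum is finite, $I$ is a multi-index, and the coefficients are smooth forms. The functional $J$ determines its coefficients, as one sees by polarizing and taking all arguments but one to be locally constant. Up to constant factors, $j^I$ and $j_I$ are the \textsf{composite fields} $[\bA^I]$ and $[\bB_I]$ of \cite{CMR}.

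The \textsf{space of states} $\calH$ consists of formal power series in $J$ and $\epsilon$ over $\bC[\hbar^{\pm1}]$ whose Taylor coefficients have distributional kernels. It contains the regular functionals of \cite[\S4.1.2]{CMR}.

Let $\Phi$ be a \textsf{background}: any field whose $A$-part vanishes on $\de_1M$ and whose $B$-part vanishes on $\de_2M$. Let $\langle\ \rangle_\Phi$ denote Wick's rule with means $\Phi+(\sfa,\sfb)$. Define
\begin{equation}\label{e:Z}
Z=\sum_{n,m\ge0}\frac{h^{-n-m}}{n!\,m!}\int_{C_{n,m}}
\bigl\langle\calU(x_1)\cdots\calU(x_n)\,j(y_1)\cdots j(y_m)\bigr\rangle_\Phi,
\qquad \psi_M=T_M\,Z|_{\Phi=0}.
\end{equation}
Each integrand is a smooth form on a compact manifold with corners. Expanded in graphs, $\psi_M$ is the full state of \cite[\S4.1.1]{CMR}. Its principal part is the restriction to linear couplings, $J=\bB(rA)-B(\delta\bA)$.

\subsection{Operators}
Let $\gamma=\gamma_0+\gamma_+$ be a formal power series in $J$ and $\epsilon$ with values in $\bC\oplus\calJ$. It defines a first-order operator
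\[
X_\gamma f=h^{-1}\gamma_0\,f+\gamma_+\cdot\frac{\de f}{\de J}.
\]
By \eqref{e:Z}, applying $X_\gamma$ to $Z$ inserts one more boundary vertex, $h^{-1}\gamma(J)$.

\begin{Lem}\label{l:faithful}
If $X_\gamma Z=0$, then $\gamma=0$.
\end{Lem}
\begin{proof}
Let $\gamma_{\min}$ be the part of $\gamma$ of lowest total order in $J$ and $\epsilon$. In that order, $X_\gamma Z$ is $h^{-1}$ times the value of the functional $\gamma_{\min}$ on the field $\Phi+(\sfa,\sfb)$. Set $z=z^+=0$. The $B$-part of $\Phi$ is arbitrary on $\de_1M$, and its $A$-part is arbitrary on $\de_2M$. Hence $\gamma_{\min}=0$.
\end{proof}

Let $Q$ be the odd linear vector field on backgrounds with $(Q+\dd)\Phi=0$. In \eqref{e:Z} we attach each integral sign to its vertex. Every vertex is then even, so vertices can be reordered freely. We orient the faces so that Stokes' theorem reads $Q\int_C\omega=\int_{\de C}\omega$ for an integrand with $(Q+\dd)\omega=0$. Define
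\begin{equation}\label{e:beta}
\beta(J)=QJ+\sum_{k\ge1,\;l\ge0}\frac{h^{1-k-l}}{k!\,l!}\int_{F_{k,l}}
\bigl\langle\calU(x_1)\cdots\calU(x_k)\,j(y_1)\cdots j(y_l)\bigr\rangle_{\mathrm{loc}} .
\end{equation}
In $\langle\ \rangle_{\mathrm{loc}}$ we sum over contractions, with $\eta$ and $\rho$ restricted to the face. Uncontracted fields remain as variables at the point of collapse, with $A=0$ on $\de_1M$ and $B=0$ on $\de_2M$. The term $QJ$ has coefficients $\pm\dd j$. If $d=1$, the part of the sum lying over $y\in\de M$ is also multiplied by $\EE^{-j(y)/h}$.

The fibres of $F_{k,l}$ are compact, so $\beta$ takes values in $\bC\oplus\calJ$ and $X_\beta$ acts on $\calH$. The \textsf{boundary operator} is
\[
\Omega=hX_\beta .
\]
The term $QJ$ gives the operator $\Omega_0$ of \cite[\S4.2]{CMR}. The sum runs over the graphs that collapse at the boundary, and so gives $\Omega_{\mathrm{pert}}$.

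\begin{Rem}[The leading term]
Take $J$ linear and $k=1$, and omit short loops, which carry an extra $h$. Over $\de_1M$ the fibre of $F_{1,l}$ is, up to a null set, a product of $l$ fibres of $F_{1,1}$. By Fubini's theorem each boundary vertex replaces one $A$ by $\kappa\bA$, where $\kappa$ is the signed integral of $\eta$ on such a fibre. Stokes' theorem on $C_{1,1}$ gives $[\dd,K]\delta f=(\kappa-\iota p)\delta f$, so $\kappa=1$ by Lemma~\ref{l:green}. These terms therefore add up to $\pm\int_{\de_1M}\calU(\bA,B)$, and similarly on $\de_2M$. Thus $\Omega$ begins with the standard quantization of the BFV action.
\end{Rem}

\subsection{The modified QME}
We work with a change of gauge; a single gauge fixing is the constant case. Then $Z$ and $\beta$ are forms on $[0,1]$. Let $\dd_t$ be the differential of this interval, and put
\[
\nabla=\dd_t+Q+h\Delta .
\]
The three terms are differentials acting on different variables, so $\nabla^2=0$.

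\begin{Prop}[Ward identity]\label{p:ward}
$\nabla Z=X_\beta Z$.
\end{Prop}
\begin{proof}
\emph{The integrand.} Let $\dd$ be the total differential on $[0,1]\times C_{n,m}$. The Wick expectation of a product of polynomials is a derivative of $\EE^{(L+W)/h}$ with respect to point sources $s_u,\alpha_u$. Here $L$ contains the means and is linear in $(\Phi,z,z^+)$, while $W$ contains $G$ and is independent of them. Since $(\dd+Q)L=0$,
\[
(\dd+Q+h\Delta)\,\EE^{(L+W)/h}=h^{-1}\bigl(\dd W+\tfrac12\Delta(L^2)\bigr)\EE^{(L+W)/h}.
\]
The terms $s_u\alpha_w$ with $u\ne w$ cancel by \eqref{e:twopoint}. For $u=w$ the form $\eta$ is replaced by $\rho$, so $\pm\dd\theta\,s_u\alpha_u$ remains. This acts on the vertex $u$ as $\dd\theta\sum_i\pm\de^2/\de A^i\de B_i$. It kills bulk vertices by (U), and boundary vertices because they depend on only one of $A$ and $B$.

As $\dd_M\calU=0$, the operator $\dd+Q+h\Delta$ therefore acts on the integrand in \eqref{e:Z} only through the coefficients of $j$. By Stokes' theorem, $\nabla Z$ is the insertion of $h^{-1}QJ$ plus the sum of the face integrals.

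\emph{The faces.} Apply Wick's rule in two stages: first contract inside the collapsing cluster, then treat the cluster as one vertex. The means, and the edges leaving the cluster, depend on it only through the point of collapse. So we can integrate the first stage along the fibres of $F_k$ or $F_{k,l}$ before performing the second.

For a collapse in the bulk, write $\eta=\theta+\rho$ on the inner edges. By the Leibniz rule, the $\rho$-edges and the short loops of the cluster together form the short loops of the collapsed vertex. That vertex is then the expression in (H), which is zero.

For a collapse at $\de_1M$, an $A$ not contracted inside the cluster gives zero, by (P1) and because its mean vanishes on $\de_1M$. The same holds for $B$ at $\de_2M$. So the collapsed vertex is the $(k,l)$ integral in \eqref{e:beta}. If $k=0$, there are no inner edges and the fibre integral is zero: the fibre has positive dimension or consists of two oppositely oriented points.

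There are $\binom nk\binom ml$ clusters of type $(k,l)$. This factor turns the coefficient in \eqref{e:Z} into the product of $h^{-1}$, the coefficient in \eqref{e:beta}, and the coefficient in \eqref{e:Z} of the remaining vertices. The total is the insertion of $h^{-1}\beta(J)$.

For $d=1$, a cluster at $y\in\de M$ contains all boundary vertices at $y$, so the factor $\EE^{j(y)/h}$ is missing from the remaining vertices. The factor $\EE^{-j(y)/h}$ in $\beta$ allows us to restore it.
\end{proof}

\begin{proof}[Proof of parts \textup{(1)--(3)} of the Theorem]
Write $X=X_\beta$. It anticommutes with $Q$ and $\Delta$, which act on other variables. By Proposition~\ref{p:ward},
\[
0=\nabla^2Z=\nabla XZ=\bigl([\dd_t,X]-X^2\bigr)Z .
\]
Since $X$ is odd and of first order, $X^2=\frac12[X,X]$ is of first order too. So the operator on the right is of the form $X_\gamma$, and Lemma~\ref{l:faithful} shows that it vanishes. Next, set $\Phi=0$ in the Ward identity; the term $QZ$ drops out because $Q$ is linear. We obtain
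\begin{equation}\label{e:both}
[\dd_t,X]=X^2,\qquad (\dd_t+h\Delta-X)\psi_M=0 .
\end{equation}
The components without $\dd t$ are (1) and (2), since $\hbar^2\Delta+\Omega=-h(h\Delta-X)$.

Write $X=h^{-1}\Omega_t-\dd t\,\tau_t$ and $\psi_M=\psi_t-h\,\dd t\,\phi_t$. The $\dd t$-components of \eqref{e:both} are
\[
\dot\Omega_t=[\Omega_t,\tau_t],\qquad \dot\psi_t=(\hbar^2\Delta+\Omega_t)\phi_t-\tau_t\psi_t .
\]
If $\eta|_{F_{2,0}}$ and $\rho|_{\de M}$ involve neither $t$ nor $\dd t$, the same is true of $\beta$. Then $\tau_t=0$, $\Omega_t$ is constant, and $\psi_1-\psi_0=(\hbar^2\Delta+\Omega)\int_0^1\phi_t\,\dd t$.

In general $\tau_t=O(\epsilon)$ by \eqref{e:beta}. So $\dot g_t=-\tau_tg_t$, $g_0=1$, has a unique invertible solution as a series in $\epsilon$. Then $g_t^{-1}\Omega_tg_t$ is constant, and
\[
\psi_1=g_1\psi_0+(\hbar^2\Delta+\Omega_1)\,g_1\!\int_0^1g_t^{-1}\phi_t\,\dd t .
\]
This proves (3).
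\end{proof}

\subsection{Gluing}
As in \cite{CMR}, the pairing uses only the principal parts on $\Sigma$. Thus the couplings on $\Sigma$ are linear, while those on $\de M$ are arbitrary.

\begin{proof}[Proof of part \textup{(4)} of the Theorem]
By Lemma~\ref{l:conv}, every integral in $\psi_{M_1}\glue\psi_{M_2}$ converges absolutely. We may therefore integrate over the points on $\Sigma$ first, keeping the other vertices fixed.

The sum over the linear vertices on $\Sigma$ exponentiates. Hence the integrand of $\psi_{M_1}\psi_{M_2}$ is a derivative of finite order, with respect to point sources at the fixed vertices, of
\[
T_{M_1}T_{M_2}\,\EE^{F(s+\bB\circ r,\,\alpha-\delta\bA)/h}.
\]
By Proposition~\ref{p:glue}, the pairing followed by $P_*$ turns it into the same derivative of $T_M\EE^{\check F(s,\alpha)/h}$. This is the integrand of \eqref{e:Z} for the glued gauge fixing, short loops included.

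The operation $P_*$ commutes with integration over the fixed vertices. Indeed, after the pairing each term is $\EE^{z^+(Dz)/h}$ times a polynomial of bounded degree in the residual fields, and $P_*$ acts linearly on its coefficients. Finally, each vertex of $M$ lies in $M_1$ or in $M_2$, and the binomial theorem matches the factorials in \eqref{e:Z}.
\end{proof}

\appendix

\section{Collapses in the bulk}\label{s:hidden}

Here we check condition (H) by the standard arguments of Kontsevich \cite{KFeyn,Kdq}. We allow $\theta$ to be a form on $[0,1]\times STM$.

\begin{Lem}\label{l:hidden}
Condition \textup{(H)} holds in each of the following cases.
\begin{enumerate}[(a)]
\item The coefficients of $\calU$ are forms of top degree (quantum mechanics).
\item $\calU$ is at most linear in $B$ ($BF$ theories).
\item $d=2$, and $\theta$ is locally $\dd\varphi/2\pi$ plus a form from the base, where $\varphi$ is the angle in a metric (Yang--Mills theory and the Poisson sigma model).
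\item $d\ge3$, the antipodal map multiplies $\theta$ by $(-1)^d$, and, if $d=3$, $\theta$ involves neither $t$ nor $\dd t$.
\end{enumerate}
\end{Lem}

The condition in (c) holds for the propagators built from a metric connection that are used in \cite{CMR}.

\begin{proof}
In case (a), the product of two coefficients at the same point is zero. In the other cases we expand in graphs on $k$ vertices. For $k=2$, the graph without edges gives zero. The two graphs with one edge are exchanged by relabelling, and by (P3) each gives a multiple of the second expression in \eqref{e:cme}. We show that every other graph has zero fibre integral.

In case (c), if $k=2$ we have $\theta^2=0$. If $k\ge3$, expand in a local orthonormal frame. The fibre integral becomes a combination of integrals of products of $2k-3$ forms $\dd\arg(x_u-x_w)$ over the configurations of $k$ points in the plane, modulo translations and dilations. All such integrals vanish \cite[Lemma 6.6]{Kdq}.

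For (b) and (d) we use two observations. First, let $k\ge3$ and let a vertex have valence at most one. Slide it along its edge, or in any direction if it is isolated. This defines a nonzero vertical vector field whose contraction with the integrand is zero, so the fibre integral vanishes.

Second, let a vertex $w$ carry exactly two edges, $\theta(x_u-x_w)$ and $\theta(x_w-x_{u'})$, where $u=u'$ is allowed. The involution $x_w\mapsto x_u+x_{u'}-x_w$, defined off a null set, exchanges the two forms. It multiplies the integrand by $(-1)^{d-1}$ and the orientation by $(-1)^d$, so the integral vanishes.

In case (b) each vertex has at most one $B$-end, so there are at most $k$ edges. If no vertex has valence at most one, then each has exactly one $A$-end and one $B$-end, and the second observation applies.

In case (d) the parity of $\theta$ allows us to reverse edges, so we may assume that all valences are at least three. The integrand then has degree at least $\frac32k(d-1)\ge dk$, strictly so if $d>3$. It vanishes because $\dim F_k=dk-1$.
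\end{proof}

\section{Convergence of the glued integrals}\label{s:conv}

The use of semialgebraic sets to bound configuration space integrals goes back to \cite{KS}.

\begin{Lem}\label{l:conv}
Consider finitely many points, each ranging over $M_1$, $M_2$, $\Sigma$ or a component of $\de M$. Any product of propagators $\eta_1,\eta_2$ joining them and of smooth forms at the points is absolutely integrable.
\end{Lem}
\begin{proof}
By compactness we may work near one configuration, in which points are allowed to coincide. Choose disjoint charts around its distinct points, in which $\Sigma$ and $\de M$ are hyperplanes. A propagator between different charts is smooth. Within one chart, $C_{2,0}$ is obtained by blowing up linear subspaces. It is therefore covered by finitely many charts whose coordinates are bounded semialgebraic functions, and in which $\eta_a$ has bounded coefficients.

So the domain splits into finitely many semialgebraic pieces. On each of them the integrand is bounded by a constant times a finite sum of densities $|\dd g_1\cdots\dd g_n|$, where $g=(g_1,\dots,g_n)$ is a bounded semialgebraic map. The number of connected components of the fibres of a semialgebraic map is uniformly bounded \cite[Theorem 9.3.2]{BCR}. In particular, so is the number of regular preimages of a point. By the area formula, each density has finite integral.
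\end{proof}

\end{document}
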